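\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\len}{\operatorname{len}}
\newcommand{\across}{\text{across }}
\newcommand{\around}{\text{around }}
\newcommand{\xic}{\xi_{\mathrm{crit}}}

\begin{document}

\title[Lipschitz continuity and differentiability of the LQG metric]{Lipschitz continuity and differentiability in $\xi$ of the LQG metric}
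\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D^\xi$ be the Liouville quantum gravity metric with parameter $\xi>0$ built from one fixed whole-plane Gaussian free field. We find the exact rate at which $D^\xi$ varies with $\xi$, in the subcritical, critical and supercritical phases. With a suitable deterministic normalization, logarithms of distances are locally Lipschitz in $\xi\in(0,\infty)$, with exponential tails. The bound is uniform over pairs of macroscopic continua. In the subcritical phase it is also uniform over pairs of points, up to a logarithmic weight. For fixed points $u\neq v$ and every $p<\infty$, the map $\xi\mapsto\log D^\xi(u,v)$ is continuously differentiable in $L^p$. Its derivative is never deterministic, so no normalization gives a better rate. As $\xi\to0$, the first order fluctuation of $\log D^\xi(u,v)$ is the average of the field over the segment $[u,v]$.
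\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0pt
\setlength{\parskip}{0.18cm plus1mm minus1mm}

\section{Introduction}

\subsection{Overview}
Let $h$ be a whole-plane Gaussian free field (GFF) whose average over the unit circle is zero. Liouville quantum gravity (LQG), which goes back to Polyakov \cite{Pol}, is the random geometry formally obtained by multiplying the Euclidean metric tensor by $e^{\gamma h}$. Its distance function is constructed by approximation. Let $h^*_\epsilon$ be the convolution of $h$ with the heat kernel at time $\epsilon^2/2$. For $\xi>0$, \emph{Liouville first passage percolation} (LFPP) is the metric
\[
D^{\xi,\epsilon}(u,v)=\inf_{P:u\to v}\int_0^1e^{\xi h^*_\epsilon(P(t))}|P'(t)|\,dt .
\]
The median $\mathfrak a_\epsilon$ of the LFPP length of the shortest crossing of the unit square equals $\epsilon^{1-\xi Q+o(1)}$, where $Q=Q(\xi)$ is positive and continuous \cite{DGtight,DGS}. Let $\xic$ be the solution of $Q(\xi)=2$. The \emph{subcritical} range $\xi<\xic$ corresponds to $\gamma\in(0,2)$ through $Q=2/\gamma+\gamma/2$. In the \emph{supercritical} range $\xi>\xic$, the limit of LFPP has a dense set of \emph{singular points}, which are at infinite distance from all other points. For this reason one uses the following topology.

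\begin{defn}\label{def:lsc}
Functions $d_j$ on $\C\times\C$ converge to $d$ in the \emph{lower semicontinuous topology} if, for every $(u,v)$, we have $d(u,v)\le\liminf d_j(u_j,v_j)$ for all sequences $(u_j,v_j)\to(u,v)$, and $d(u,v)=\lim d_j(u_j,v_j)$ for at least one such sequence.
\end{defn}

\begin{theorem}[{\cite{DDDF,GM} for $\xi<\xic$; \cite[Theorem 1.3]{DGuniq} in general}]
For every $\xi>0$, the metrics $\mathfrak a_\epsilon^{-1}D^{\xi,\epsilon}$ converge in probability in the lower semicontinuous topology as $\epsilon\to0$.
\end{theorem}

Any deterministic positive multiple of the limit is called an \emph{LQG metric with parameter $\xi$}. The dependence of this metric on $\xi$ was studied by Kavvadias. Let $\wh D^\xi$ be the multiple for which $\wh D^\xi(0,1)$ has median $1$, and let $\wh D^0$ be the Euclidean metric.

\begin{theorem}[{\cite[Theorems 1.5--1.7]{K1}}]\label{thm:K}
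Let $\xi_j>0$ converge to $\xi$.
\begin{enumerate}[(a)]
\item If $\xi\in[0,\xic)$, then $\wh D^{\xi_j}\to\wh D^\xi$ locally uniformly, in probability.
\item If $\xi\in(0,\infty)$, then $(\wh D^{\xi_j})$ is tight in the lower semicontinuous topology. If a subsequence converges in law to a limit which a.s.\ satisfies the triangle inequality, then it converges in probability to $\wh D^\xi$.
\end{enumerate}
\end{theorem}

Part (a) was extended to $\xi_j\uparrow\xic$ in \cite{K2}. These results are proved by compactness and uniqueness, and they give no rate. Nor does a rate follow directly from LFPP. Changing $\xi$ by $\delta$ changes the LFPP weights by factors of size $\epsilon^{\pm c\delta}$, which degenerate as $\epsilon\to0$ however small $\delta$ is.

\subsection{Main results}
From now on $D^\xi=D^\xi_h$ is the LQG metric normalized by
\begin{equation}\label{eq:norm}
\E[\log D^\xi(0,1)]=0 .
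\end{equation}
The logarithm is integrable by Lemma~\ref{lem:holder}. All the metrics are built from the same field $h$. For a random variable $Y$ we set $\|Y\|_\psi=\inf\{t>0:\E e^{|Y|/t}\le2\}$. This norm dominates each $L^p$ norm, $p<\infty$, up to a constant.

Our first result upgrades the continuity in Theorem~\ref{thm:K} to a Lipschitz bound. It holds in every phase and has no extra hypothesis.

\begin{theorem}\label{thm:lip}
Let $I\subset(0,\infty)$ be a compact interval. The following bounds hold for all $\xi,\xi'\in I$, with constants $C$ that do not depend on $\xi,\xi'$.
\begin{enumerate}[(i)]
\item For fixed distinct $u,v\in\C$,
\[
\bigl\|\log D^{\xi'}(u,v)-\log D^{\xi}(u,v)\bigr\|_\psi\le C|\xi'-\xi| .
\]
\item For fixed $\rho\in(0,1)$,
\[
\Bigl\|\sup_{K_1,K_2}\bigl|\log D^{\xi'}(K_1,K_2)-\log D^{\xi}(K_1,K_2)\bigr|\Bigr\|_\psi\le C|\xi'-\xi| .
\]
The supremum is over continua $K_1,K_2\subset B_{1/\rho}(0)$ whose Euclidean diameters and mutual Euclidean distance are at least $\rho$.
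\item If $I\subset(0,\xic)$, then for fixed $R>0$,
\[
\Bigl\|\sup_{u\ne v\in B_R(0)}\frac{|\log D^{\xi'}(u,v)-\log D^{\xi}(u,v)|}{\log(2+|u-v|^{-1})}\Bigr\|_\psi\le C|\xi'-\xi| .
\]
\end{enumerate}
\end{theorem}

The difference quotients in (i) in fact converge.

\begin{theorem}\label{thm:diff}
Fix distinct $u,v\in\C$ and $p\in[1,\infty)$. The map $\xi\mapsto\log D^\xi(u,v)$ is continuously differentiable from $(0,\infty)$ to $L^p(\p)$. There is no $\xi$ for which the derivative is a.s.\ constant.
\end{theorem}

So the rate $|\xi'-\xi|$ is optimal at every $\xi$, for every pair of points and for every deterministic normalization. By Fubini's theorem, $\xi\mapsto D^\xi(u,v)$ also has an a.s.\ absolutely continuous version. Both theorems pass to the ratios $D^\xi(u,v)/D^\xi(0,1)$, which do not depend on the normalization.

At the Euclidean endpoint the first order term is explicit.

\begin{theorem}\label{thm:zero}
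Fix distinct $u,v\in\C$ and let $\mu^0$ be the uniform probability measure on $[u,v]$. As $\xi\to0$,
\[
\xi^{-1}\bigl(\log D^\xi(u,v)-\xi Q(\xi)\log|u-v|\bigr)\to(h,\mu^0)\quad\text{in }L^2(\p).
\]
\end{theorem}

Since $\xi Q(\xi)=1+O(\xi)$, the distance $D^\xi(u,v)$ tends to $|u-v|$ at the exact rate $\xi$. We do not obtain a formula for the derivative at $\xi>0$, and we do not control the constants in Theorem~\ref{thm:lip} as $I$ approaches $0$ or $\infty$.

\subsection{Outline}
Section~\ref{sec:prelim} lists the results that we use. In Section~\ref{sec:uniform} we bound distances across annuli from below, uniformly in $\xi$. The absence of such a bound is the reason given in \cite{K1} for the hypothesis in Theorem~\ref{thm:K}(b). We use the zero--one law argument of Ding, Gwynne and Zhuang \cite{DGZ}, as \cite{K1} does. Our additional observation is that the vanishing of limiting distances is independent of $h$. We can then apply Theorem~\ref{thm:K}(b), and we deduce that geodesics for nearby parameters are close.

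Section~\ref{sec:patterns} contains the two main steps. First, we show that every geodesic runs through a small copy of any local configuration whose probability is bounded below. The estimate is uniform in the configuration. We use tubes as in Gwynne and Miller \cite{GM}, and a variant of the counting argument of Ding and Gwynne \cite{DGuniq}. Second, we feed the conclusion of this statement back into its hypothesis. An induction then shows that geodesics for \emph{different} parameters pass exactly through common points. The induction relies on an X-shaped arrangement of geodesics. Such arrangements were used by Miller and Qian \cite{MQ} and by Bhatia and Kavvadias \cite{BK} to prove strong confluence; see also \cite{AKM,GPS}.

In Section~\ref{sec:lip} we prove Theorem~\ref{thm:lip}. Let $m$ be a median of the logarithm of the ratio of two metrics between two common points. The configuration in which this logarithm is at most $m$ has probability bounded below. Hence almost all of any geodesic is covered by copies of it, and the fraction left after $n$ scales is exponentially small in $n$. This is a mean porosity estimate in the spirit of \cite{KR}. Passing to the $n$th scale changes the logarithm of the ratio by $O(n|\xi'-\xi|)$. Summing gives the upper bound $m+O(|\xi'-\xi|)$. Exchanging the two metrics gives a lower bound with the same $m$.

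In Section~\ref{sec:diff} we apply the same idea to the difference of two difference quotients and prove Theorem~\ref{thm:diff}. Section~\ref{sec:zero} derives Theorem~\ref{thm:zero} from the Gaussian Poincar\'e inequality.

\subsection{Notation}
We write $B_r(A)$ for the open Euclidean $r$-neighborhood of a point or set $A$, and $\A_{r,s}(z)=B_s(z)\setminus\ol B_r(z)$. The center is omitted when it is $0$, and $\A=\A_{0.1,0.9}$. Diameters are Euclidean. The distance between two curves is the infimum of their uniform distance over all parameterizations, with either orientation. A curve \emph{$\theta$-follows} a curve $\eta$ if one of its subcurves is at distance less than $\theta$ from $\eta$.

For a length metric $d$ and an open set $U$, the internal distance $d(\cdot,\cdot;U)$ is the infimum of the lengths of paths in $U$. A \emph{$U$-geodesic} is a path in $U$ of finite length which realizes the internal distance between its endpoints. Paths of finite length are parameterized by length. We write $d(\across A)$ and $d(\around A)$ for the infimal lengths of paths which join, respectively separate, the two boundary circles of an annulus $A$. Separating loops may be taken simple. The constants $c,C>0$ may change from line to line.

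\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian free fields}
Let $h_r(z)$ be the average of $h$ on $\partial B_r(z)$. The field $h^{z,r}=h(z+r\,\cdot)-h_r(z)$ has the law of $h$. We view an event $E$ as a set of fields and put $E_{z,r}=\{h^{z,r}\in E\}$. All $\sigma$-algebras are completed.

We use the Markov property, the Cameron--Martin theorem, and two standard consequences of them (see \cite[Proposition 3.4]{MS}). The conditional law of $h|_{B_{0.15}}$ given $h|_{\C\setminus B_{0.2}}$ is a.s.\ equivalent to its unconditional law. If $U_1,U_2\Subset B_1$ have disjoint closures, then the joint law of $h|_{U_1}$ and $h|_{U_2}$ is equivalent to the product of their laws.

Set $\mathcal Z_n=10^{-11n-3}\Z^2$ and $\mathcal R_n=\{10^{-i}:10n<i\le11n\}$.

\begin{lemma}\label{lem:annuli}
There are universal $\mathfrak p\in(0,1)$ and $C$ with the following property. Let $E$ be determined by $h|_\A$, with $\p[E]\ge\mathfrak p$. Then there is a random $X\ge1$ with $\|X\|_\psi\le C$ such that, for every integer $n\ge X$:
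\begin{itemize}
\item for each $z\in\mathcal Z_n\cap B_{e^n}$, the event $E_{z,r}$ occurs for at least $n/2$ radii $r\in\mathcal R_n$, which we call \emph{good};
\item $|h_r(x)|\le Cn$ for all $x\in B_{e^n}$ and $r\in[10^{-11n},1]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \cite[Lemma 3.1]{GMlocal}, for each $a>0$ there is $\mathfrak p<1$ such that a given $z$ has fewer than $n/2$ good radii with probability $O(e^{-an})$. There are at most $e^{Cn}$ points $z$, so we take $a$ large and sum over $z$ and $n$. The second assertion is the usual Gaussian bound for the maximum of the circle average process.
\end{proof}

\subsection{LQG metrics}\label{sec:facts}
Write $\kappa(\xi)=\xi Q(\xi)$ and $\kappa(0)=1$. With probability tending to one, $|h_\epsilon^*|\le3\log\epsilon^{-1}$ on the unit square. Comparing LFPP crossing lengths, as in \cite{GP}, gives
\begin{equation}\label{eq:kappa}
|\kappa(\xi)-\kappa(\xi')|\le3|\xi-\xi'| .
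\end{equation}
For each fixed $\xi>0$, the metric $D=D^\xi_h$ a.s.\ has the following properties.
\begin{enumerate}[(I)]
\item \cite[Theorem 1.8 and Proposition 1.9]{DGuniq} It is a lower semicontinuous length metric. For fixed $U$, the internal metric on $U$ is determined by $h|_U$. For continuous $f$, the $D_{h+f}$-length of a path is the integral of $e^{\xi f}$ against its $D_h$-length. The metric is covariant under rotations, and for fixed $z,r$,
\begin{equation}\label{eq:scale}
D^\xi_h(z+ru,z+rv)=w_r^\xi(z)\,D^\xi_{h^{z,r}}(u,v),\qquad w^\xi_r(z):=r^{\kappa(\xi)}e^{\xi h_r(z)} .
\end{equation}
\item \cite[Propositions 1.8--1.13]{Pf} A fixed point is not singular, and any two non-singular points are joined by a geodesic. The identity map from $(\C,D)$ to the Euclidean plane is locally H\"older continuous, and $D(\across\A_{R,R'})\to\infty$ as $R'\to\infty$. The set $\Q^2$ is $D$-dense in the set of non-singular points. Each non-singular point is surrounded by loops of arbitrarily small length and diameter.
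\item \cite[Section 2 and Theorem 1.7]{DGconf}, extending \cite{GMconf}. Geodesics between points of $\Q^2$ are unique. Let $a\in\Q^2$ and $0<t<s$. Consider the geodesics from $a$ to those points of $\Q^2$ which can be joined to $\infty$ inside $\{D(a,\cdot)>s\}$. They have only finitely many distinct restrictions to $[0,t]$.
\end{enumerate}
The theorem quoted in (III) is stated for leftmost geodesics to the boundary of a filled metric ball. It applies because a unique geodesic is leftmost.

\begin{lemma}\label{lem:conv}
Almost surely the following holds. Let $P$ be the unique geodesic between two distinct points $u,v$. Let $P_j$ be paths whose endpoints tend to $u,v$. If $\limsup\len(P_j)\le D(u,v)$, or if the $P_j$ are geodesics, then $P_j\to P$.
\end{lemma}

\begin{proof}
In the first case, (II) and the Arzel\`a--Ascoli theorem give subsequential limits. By lower semicontinuity they are geodesics from $u$ to $v$. In the second case, surround $u$ and $v$ by loops of length and diameter at most $\zeta$. For large $j$, the part of $P_j$ between the two loops has length at most $D(u,v)+2\zeta$. The time between the first and last visits of $P_j$ to either loop is at most $\zeta$, so the remaining two parts have small diameter. Let $\zeta\to0$ slowly and use the first case.
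\end{proof}

\section{Estimates which are uniform in $\xi$}\label{sec:uniform}

In this section we fix $\xi^*<\infty$. Unless stated otherwise, constants do not depend on $\xi\in(0,\xi^*]$. On this range $\kappa$ is bounded away from $0$ and $\infty$. Let $\wt D^\xi$ be the LQG metric for which $1$ is a $\frac{1+\mathfrak p}2$-quantile of the distance around $\A_{0.7,0.8}$.

\subsection{Distances across annuli}

\begin{proposition}\label{prop:across}
The variables $1/\wt D^\xi(\across\A_{0.3,0.4})$, $\xi\in(0,\xi^*]$, are tight.
\end{proposition}

\begin{proof}
Let $\mathsf B=(-\frac12,\frac12)^2$. Let $O,O'$ range over the closed dyadic squares in $\mathsf B$, and let $U$ range over interiors of finite unions of such squares. Suppose that the proposition fails. Then there are metrics $D_j=\wt D^{\xi_j}$ such that $h$ and the variables $D_j(O,O';U)\in[0,\infty]$ converge jointly in law, with limits $d(O,O';U)$, and such that
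\[
\mathcal P(O,O')=\{d(O,O';U)>0\text{ for all }U\}
\]
has probability less than one for some disjoint $O,O'$. Let $\omega$ be the family of indicators of the events $\{d(O,O';U)=0\}$.

\emph{Step 1. Independence.} The law of $h$ does not depend on $j$. So the convergence persists when we tilt by a probability density which is a function of $h$. Tilt by the density of $h+f$, where $f$ is a bounded smooth Cameron--Martin function. Adding $f$ changes all distances by a bounded factor, so this tilt does not change the law of $\omega$. These densities span a dense subspace of $L^2(\sigma(h))$. Hence $\omega$ is independent of $h$.

Next let $U_1,U_2$ have disjoint closures, and tilt so that $h|_{U_1}$ and $h|_{U_2}$ become independent. The law of $\omega$ is again unchanged. By locality, the parts of $\omega$ indexed by $U_1$ and by $U_2$ are independent.

\emph{Step 2. A zero--one law.} Fix disjoint $O,O'$ and open squares $U\Subset U'$ containing them. Let $n$ be large, and consider the dyadic squares $S\subset\ol U$ of a fixed side $s\le10^{-12n}$. Let $\mathcal E$ be the union of those with $d(O,S;U)=0$. Define $\mathcal E'$ in the same way from $O'$.

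For a union of squares $A\supset O$, the event $\{\mathcal E=A\}$ is unchanged if $U$ is replaced by the interior of the union of the squares which meet $A$. Indeed, a path from $O$ stays in $A$ until it first meets a square not contained in $A$. By Step 1, the events $\{\mathcal E=A\}$ and $\{\mathcal E'=A'\}$ are therefore independent when $\operatorname{dist}(A,A')>4s$. In that case $A$ misses $O'$ and $A'$ misses $O$. Summing over $A,A'$ gives
\begin{equation}\label{eq:square}
\p[\operatorname{dist}(\mathcal E,\mathcal E')>4s]\le\p[d(O,O';U)>0]^2 .
\end{equation}

If $\operatorname{dist}(\mathcal E,\mathcal E')\le4s$, choose as a function of $\omega$ two squares which witness this, and a point $z\in\mathcal Z_n$ nearest to them. Apply Lemma~\ref{lem:annuli} to $\{D_j(\around\A_{0.7,0.8})\le1\}$. A good loop centered at $z$ connects any two paths which run from $O$ and $O'$ to these squares, or else it meets $O$ or $O'$ directly. The lemma covers all possible $z$ simultaneously, so we may let $j\to\infty$. We find that, outside an event whose probability tends to $0$ as $n\to\infty$,
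\[
\operatorname{dist}(\mathcal E,\mathcal E')\le4s\quad\Longrightarrow\quad d(O,O';U')\le\max_{r\in\mathcal R_n}r^{c}e^{\xi^*|h_r(z)|}.
\]
Since $z$ is independent of $h$, the right side tends to $0$ in probability. Thus $\p[\mathcal P(O,O')]$ is at most the right side of \eqref{eq:square}. Letting $U\uparrow\mathsf B$ gives $\p[\mathcal P(O,O')]\in\{0,1\}$.

\emph{Step 3. Conclusion.} We now have $\p[\mathcal P(O,O')]=0$ for some disjoint $O,O'$. By Step 2, the same holds for some pair of their dyadic children, and so on. Hence there are $x\ne y$ such that $D_j(B_\epsilon(x),B_\epsilon(y);\mathsf B)\to0$ in probability, for each $\epsilon>0$.

Inscribe a regular polygon in $\partial B_{0.75}$. Take its sides so short that the similarities sending $(x,y)$ to pairs of consecutive vertices map $\mathsf B$ to sets of diameter less than $0.01$. By (I), arbitrarily small neighborhoods of consecutive vertices are joined inside these sets by paths whose lengths tend to $0$ in probability. Join these paths by good loops around the vertices. The vertices are deterministic, so the lengths of these loops tend to $0$ in probability as $n\to\infty$, uniformly in $j$. Therefore $D_j(\around\A_{0.7,0.8})\to0$ in probability. This contradicts the normalization.
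\end{proof}

\subsection{Regularity of paths}
By Proposition~\ref{prop:across} there is $M$ such that
\begin{equation}\label{eq:Exi}
E^\xi=\{\wt D^\xi(\across\A_{0.3,0.4})\ge1/M,\quad\wt D^\xi(\around\A_{0.7,0.8})<M\}
\end{equation}
has probability at least $\mathfrak p$. We say that the metric is \emph{$n_0$-regular} if Lemma~\ref{lem:annuli}, applied to $E^\xi$, gives $X\le n_0$. For $n\ge n_0$ and a good radius $r\in\mathcal R_n$, the weight $w=w^\xi_r(z)$ then lies in $[e^{-Cn},e^{Cn}]$. Crossing $\A_{0.3r,0.4r}(z)$ costs at least $w/M$, and there is a \emph{good loop} around $\A_{0.7r,0.8r}(z)$ of length less than $Mw$.

\begin{lemma}\label{lem:reg}
Suppose that $\wt D^\xi$ is $n$-regular. Put $\epsilon=10^{-10n}$ and let $x\in B_{e^n/2}$.
\begin{enumerate}[(a)]
\item A path through $x$ of diameter at least $\epsilon$ has length at least $e^{-Cn}$.
\item If two continua of diameter at least $\epsilon$ are joined by a curve $\Gamma\subset B_{e^n/2}$, then they are joined by a path in $B_\epsilon(\Gamma)$ of length at most $e^{Cn}$.
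\item If a path $P$ of length $T$ and diameter at least $\epsilon$ meets $B_{\epsilon^2}(x)$, then this ball is surrounded by a loop of diameter less than $\epsilon$ and length at most $CT/n$.
\item Suppose in addition that $P$ has an endpoint outside $B_\epsilon(x)$. Suppose also that $P$ is a shortest path between two continua (possibly points), neither of which is contained in $B_\epsilon(x)$. Then the loop can be taken of length at most $CTe^{-cn}$. The same bound holds for the time between the first and last visits of $P$ to $B_{\epsilon^2}(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\mathcal Z_n$ be nearest to $x$. Let $r_1>r_2>\cdots$ be its good radii, with weights $w_i$. The paths in (a) and (c) cross all the corresponding annuli, so their lengths are at least $\sum_iw_i/M$. This proves (a) and (c).

For (b), surround the points of $\Gamma$ by at most $e^{Cn}$ good loops, and discard each loop which lies inside another. The union of the remaining loops is connected and meets both continua.

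For (d), let $\ell_i$ be the time between the first and last visits of $P$ to $\ol B_{0.4r_i}(z)$. By minimality $\ell_i\le Mw_i$. Also $\ell_i\ge\ell_{i+1}+w_i/M$. Hence $\ell_{i+1}\le(1-M^{-2})\ell_i$. The last good loop has length at most $Mw_i\le M^2\ell_i$, and the claim follows.
\end{proof}

Estimates similar to (d) appear in \cite{Pf,DGconf}.

\begin{lemma}\label{lem:holder}
Consider the shortest paths $P:[0,T]\to\C$ between the points or sets in one of the three parts of Theorem~\ref{thm:lip}. In part (iii), restrict to $\xi\in I$. There are $\beta>0$ and a random $Y\ge1$ with $\|Y\|_\psi\le C$ such that all these paths satisfy
\begin{equation}\label{eq:holder}
P\subset B_{e^Y},\qquad|t-t'|\le e^Y|P(t)-P(t')|^\beta\quad\text{for }t,t'\in[0,T],
\end{equation}
and $\log(1/T)\le Y+C\log^+(1/|P(0)-P(T)|)$.
\end{lemma}

\begin{proof}
We work with $\wt D^\xi$, and we enlarge $Y$ as we go. The last bound is Lemma~\ref{lem:reg}(a).

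By parts (a) and (b) of that lemma, the logarithms of the distances across and around a fixed annulus have bounded $\psi$-norm. Fix $u$. By \eqref{eq:scale} and a union bound over $j\in\Z$, the distances across $\A_{2^j,2^{j+2}}(u)$ and around $\A_{2^j,2^{j+1}}(u)$ are within a factor $e^Y2^{\kappa|j|/2}$ of $2^{\kappa j}$. We concatenate these paths and use lower semicontinuity. For each $s\le1$ this gives a loop in $\A_{s,4s}(u)$ whose length and distance from $u$ are at most $Ce^Ys^{\kappa/2}$. So a geodesic from $u$ does not visit $B_s(u)$ after time $Ce^Ys^{\kappa/2}$.

In part (i), this and Lemma~\ref{lem:reg}(b) give $T\le e^{CY}$. The bound for large annuli then gives $P\subset B_{e^{CY}}$. Suppose that $|P(t)-P(t')|<\epsilon^2$, where $\epsilon=10^{-10n}$ and $n\ge CY$. If $P(t)$ is within $\epsilon$ of an endpoint, we bound $|t-t'|$ by the previous paragraph. Otherwise we use Lemma~\ref{lem:reg}(d). For more distant pairs we use $T\le e^{CY}$. This proves \eqref{eq:holder}.

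In part (ii), Lemma~\ref{lem:reg}(b) bounds $T$, and Lemma~\ref{lem:reg}(d) applies at every point of $P$.

In part (iii), we replace the estimate at the endpoints by \cite[Lemma 3.13]{K1}. It gives $\chi>0$ such that, outside an event of probability $O(s^c)$ uniformly in $\xi\in I$, we have $\wt D^\xi(x,y)\le C|x-y|^\chi$ for all $x,y\in B_{R+1}$ with $|x-y|\le s$. The normalization used there is by a quantile of the distance around an annulus, at a level bounded away from $0$ and $1$. It therefore differs from that of $\wt D^\xi$ by a bounded factor.
\end{proof}

In particular $\|\log\wt D^\xi(0,1)\|_\psi\le C$. So $\wt D^\xi$, $\wh D^\xi$ and $D^\xi$ differ by bounded factors, and the results above hold for each of them. From now on we use $D^\xi$ in \eqref{eq:Exi}. By increasing $M$ we can make $\p[E^\xi]$ as close to one as we wish.

\subsection{Stability of geodesics}

\begin{proposition}\label{prop:stable}
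Fix $\xi,\theta>0$, an open set $U$ and a compact set $F\subset U$. With probability tending to one as $\xi'\to\xi$, every $U$-geodesic of $D^{\xi'}$ contained in $F$ is within distance $\theta$ of a $U$-geodesic of $D^\xi$. For fixed $u\ne v$, the $D^{\xi'}$-geodesic from $u$ to $v$ converges in probability to the $D^\xi$-geodesic.
\end{proposition}

\begin{proof}
Let $\xi_j\to\xi$ and $d_j=\wh D^{\xi_j}$.

\emph{Step 1. The triangle inequality.} Let $d$ be a subsequential limit in law. By Skorokhod's theorem we may assume that $d_j\to d$ a.s.\ and that the $d_j$ are $n_0$-regular for one random $n_0$. Let $x,y,z$ be distinct, with $d(x,y)$ and $d(y,z)$ finite. Definition~\ref{def:lsc} provides paths whose endpoints tend to $(x,y)$ and $(y,z)$, and whose $d_j$-lengths tend to these two distances. By Lemma~\ref{lem:reg}(c), for large $j$ they are joined near $y$ by a loop of arbitrarily small length. Hence $d(x,z)\le d(x,y)+d(y,z)$. Theorem~\ref{thm:K}(b) now shows that $d_j\to d=\wh D^\xi$ in probability.

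\emph{Step 2. Geodesics.} Suppose that the first assertion fails. Then with positive probability there are $n_0$ and a subsequence along which $d_j\to d$, each $d_j$ is $n_0$-regular, and some $U$-geodesic $\Gamma_j\subset F$ of $d_j$ is at distance at least $\theta$ from all $U$-geodesics of $d$. Constant paths are geodesics, so $\Gamma_j$ has diameter at least $\theta$.

Remove a piece of diameter $\theta/4$ from each end of $\Gamma_j$. By Lemma~\ref{lem:reg}(b) the remaining paths have bounded lengths, and by (a) they are equicontinuous. Along a subsequence they converge to a path $\Gamma$, and their lengths converge to some $L\ge\len(\Gamma;d)$.

Let $\Gamma'\subset U$ be a path of finite length with the same endpoints as $\Gamma$. Divide it into finitely many short pieces. By Definition~\ref{def:lsc}, each piece is approximated by $d_j$-paths with converging endpoints and asymptotically no greater length. By (a) these paths stay in $U$. By (c) we can join them to each other, and to the two removed pieces of $\Gamma_j$, by loops of arbitrarily small total length. Since $\Gamma_j$ is a $U$-geodesic, $L\le\len(\Gamma';d)$. Thus $\Gamma$ is a $U$-geodesic of $d$, which is a contradiction.

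The second assertion follows from the first with $U=\C$, together with Lemmas~\ref{lem:holder} and~\ref{lem:conv}.
\end{proof}

\section{Local configurations along geodesics}\label{sec:patterns}

In Sections~\ref{sec:patterns}--\ref{sec:diff} we fix $\xi>0$ and write $D=D^\xi$. Constants may depend on $\xi$. We take $M$ so large that $\p[E^\xi]\ge1-(1-\mathfrak p)/3$. We also fix an integer $k$ which depends only on $\xi$. It is specified in Step 1 of the proof of Proposition~\ref{prop:pattern}, and that choice uses only Section~\ref{sec:uniform}.

\subsection{A curve along which geodesics merge}

\begin{lemma}\label{lem:X}
Almost surely there are $a,b\in\Q^2$ with geodesic $P:[0,T]\to\C$, a compact set $\mathcal X\supset P([0.1T,0.9T])$, a number $\theta>0$ and a homeomorphism $\Phi$ of $\C$ with the following properties. We have $\Phi(P(t))=t/T$ and $\Phi(\mathcal X)\subset\{0.05<\operatorname{Re}z<0.95\}$. Every curve within distance $5\theta$ of $P|_{[0.1T,0.9T]}$ contains two points which are joined by a unique geodesic, and this geodesic lies in $\mathcal X$ and contains $P([0.45T,0.55T])$.
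\end{lemma}

\begin{proof}
The distance between the rays $(-\infty,-1]$ and $[1,\infty)$ is positive. Indeed, the distances across annuli surrounding the intervals $[2^j,2^{j+1}]$ tend to $\infty$, as in the proof of Lemma~\ref{lem:holder}. By (II), choose $a,b\in\Q^2$ which are very close in $D$ to a nearly minimizing pair of points on the two rays. Then $b$ is joined to $\infty$ in $\{D(a,\cdot)>0.9T\}$, and $a$ is joined to $\infty$ in $\{D(b,\cdot)>0.9T\}$. The Schoenflies theorem provides $\Phi$.

Short loops around $P(0.7T)$ contain points on both sides of $P$. So by (II) there are $b_\pm\in\Q^2$, arbitrarily close to $P(0.7T)$ in $D$, with $\pm\operatorname{Im}\Phi(b_\pm)>0$. They are joined to $\infty$ in $\{D(a,\cdot)>0.65T\}$. By Lemma~\ref{lem:conv}, the geodesics from $a$ to $b_\pm$ converge to $P|_{[0,0.7T]}$ as $b_\pm\to P(0.7T)$. By (III) they eventually agree with $P$ on $[0,0.6T]$. Fix such $b_\pm$.

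The point $P(0.3T)$ is joined to $\infty$, by way of $a$, in $\{D(b_\pm,\cdot)>0.38T\}$. We repeat the argument from both $b_+$ and $b_-$. This gives $a_\pm\in\Q^2$ near $P(0.3T)$, one on each side of $P$, such that the four geodesics from $\{a_\pm\}$ to $\{b_\pm\}$ contain $P([0.4T,0.6T])$. Let $\mathcal X$ be their union together with $P([0.1T,0.9T])$.

Under $\Phi$, the geodesics from $P(0.6T)$ to $b_\pm$ form a curve in $\{0.55<\operatorname{Re}z<0.75\}$ which joins the upper half-plane to the lower one. It crosses every sufficiently thin horizontal strip around the real axis. The geodesics from $P(0.4T)$ to $a_\pm$ do the same in $\{0.25<\operatorname{Re}z<0.45\}$. A curve sufficiently close to $P|_{[0.1T,0.9T]}$ meets both of these curves. The two meeting points lie on one of the four unique geodesics, on either side of $P([0.45T,0.55T])$.
\end{proof}

\begin{lemma}\label{lem:trap}
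There exist the following deterministic objects:
\begin{itemize}
\item points $a,b$, a curve $\eta$, a number $\theta>0$ and an open set $V$ with $B_{5\theta}(\eta)\subset V\Subset B_{0.1}$;
\item disjoint polygonal arcs $K_\pm\subset\ol B_{0.1}\setminus\ol V$, each of which meets $\partial B_{0.1}$ exactly at one endpoint;
\item numbers $\lambda,\zeta,\tau_0>0$ with $\lambda+100k\zeta\le1/M$.
\end{itemize}
They can be chosen so that $q_0:=\p[\mathsf T\cap\mathsf W]>0$, for the following two events.

$\mathsf T$: the geodesic from $a$ to $b$ $\theta$-follows $\eta$. It has a subpath $\mathfrak c$, with endpoints at Euclidean distance at least $\theta$, which is a subpath of every $V$-geodesic within distance $4\theta$ of $\eta$.

$\mathsf W$: some path in $B_{0.1}$ from $K_-$ to $K_+$ has length at most $\lambda+\zeta$. Every path in $B_{0.15}$ from $B_{\tau_0}(K_-)$ to $B_{\tau_0}(K_+)$ has length at least $\lambda$, and it has length at least $\lambda+100k\zeta$ unless it $\theta$-follows $\eta$.
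\end{lemma}

\begin{proof}
By scaling, Lemma~\ref{lem:X} holds with $P\cup\mathcal X\subset B_{0.05}$ with positive probability. On this event we construct the required objects for a field $h+g$, where $g$ is smooth and supported in $B_{0.5}$. All our choices can be made from countable families. Hence one deterministic choice works with positive probability, and the Cameron--Martin theorem finishes the proof.

Decrease $\theta$ as needed. Take $\eta$ within $\theta/2$ of $P|_{[0.1T,0.9T]}$. Take $V\supset B_{6\theta}(\mathcal X)$ with $\Phi(\ol V)\subset\{0<\operatorname{Re}z<1\}$. Then $\mathsf T$ holds with $\mathfrak c=P|_{[0.45T,0.55T]}$, because a $V$-geodesic must agree with the unique geodesic between the two points given by Lemma~\ref{lem:X}.

By Lemma~\ref{lem:conv} there is $\iota>0$ such that every path from $B_{2\iota}(a)$ to $B_{2\iota}(b)$ of length at most $T+\iota$ is within $\theta/2$ of $P$. Let $K_-$ and $K_+$ be polygonal arcs from $a$ and $b$ to $\partial B_{0.1}$ which approximate $\Phi^{-1}((-\infty,0])$ and $\Phi^{-1}([1,\infty))$. We can arrange that they avoid $\ol V$ and meet $P$ only in $B_\iota(a)$ and $B_\iota(b)$, respectively.

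Add to $h$ a nonnegative function which vanishes on $P\cup\ol V$ and is very large near $K_-\setminus B_\iota(a)$ and $K_+\setminus B_\iota(b)$. For small $\tau_0$, any path from $B_{\tau_0}(K_-)$ to $B_{\tau_0}(K_+)$ of new length at most $T+\iota$ now runs from $B_{2\iota}(a)$ to $B_{2\iota}(b)$. So it is within $\theta/2$ of $P$. Let $\lambda_0\le T$ be the new distance between $K_-$ and $K_+$. Take $\zeta\le\iota/(100k)$ and a positive $\lambda\in(\lambda_0-\zeta,\lambda_0)$. By lower semicontinuity, $\mathsf W$ holds for small $\tau_0$.

Finally subtract $L\varphi$, where $0\le\varphi\le1$ and $\varphi=1$ on $B_{0.15}$. This multiplies $\lambda$ and $\zeta$ by $e^{-\xi L}$, and we take $L$ large. The total perturbation attains its minimum everywhere on $P\cup V$, so it preserves $\mathsf T$.
\end{proof}

We fix these objects for the rest of the paper.

\subsection{Geodesics visit every likely configuration}
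Let $G$ be an event determined by $h|_V$. A path \emph{visits $G$ at $(z,r)$} if $G_{z,r}$ occurs and the path $\theta r$-follows $z+r\eta$.

\begin{proposition}\label{prop:pattern}
Let $q,\rho,\iota>0$, let $U$ be open, and let $F\subset U\cap B_{0.9}$ be compact. There is a finite set $\mathcal I\subset\C\times(0,\rho)$ with the following property. For every event $G$ determined by $h|_V$ with $\p[G\cap\mathsf W]\ge q$, it holds with probability at least $1-\iota$ that every $U$-geodesic of $D$ in $F$ of diameter at least $\rho$ visits $G$ at some element of $\mathcal I$.
\end{proposition}

It is essential in what follows that $\mathcal I$ does not depend on $G$.

\begin{proof}
\emph{Step 1. Reduction to nearly shortest paths between fixed squares.} Remove a piece of diameter $\rho/4$ from each end of the $U$-geodesic. By Lemma~\ref{lem:reg}(b), the rest has length at most a constant, with probability close to one. Cut it into a bounded number of pieces, each shorter than $D(F,\C\setminus U)$. These pieces are geodesics, and one of them has diameter bounded below. So after decreasing $\rho$ it suffices to treat geodesics of bounded length.

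We take $\mathcal I=(\mathcal Z_n\cap B_{0.95})\times\mathcal R_n$ with $n$ large, and we work on the event that $D$ is $n$-regular. Then $w_r(z)\in[e^{-C_0n},e^{C_0n}]$ on $\mathcal I$. Put $e_n=e^{-(C_0+1)n}$.

Choose two points of the geodesic at distance at least $\rho/100$ from each other and from its endpoints. Let $P$ be the subpath between them. Let $O,O'$ be the squares containing them in a grid of mesh $10^{-20k_0n-1}$. Apply Lemma~\ref{lem:reg}(d) at the two points, with $k_0n$ in place of $n$. If the integer $k_0$ is large, depending only on $\xi$, then for large $n$ the two loops show that
\begin{equation}\label{eq:near}
\len(P)\le D(O,O')+e_n .
\end{equation}
Set $k=12k_0$. There are $O(10^{80k_0n})$ pairs $(O,O')$. For each pair let $\mathrm{Bad}$ be the event that some path $P\subset B_{0.9}$ from $O$ to $O'$ satisfies \eqref{eq:near} and visits $G$ at no element of $\mathcal I$. In Step 2 we define an event $E\subset E^\xi$ to which Lemma~\ref{lem:annuli} applies. With $X$ given by that lemma, it suffices to prove that
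\begin{equation}\label{eq:bad}
\p[\mathrm{Bad},\ X\le n]\le Cn^210^{-7kn},
\end{equation}
where $C$ does not depend on $G,O,O'$.

\emph{Step 2. Tubes and walls.} Let $E^1$ be the following event. For all $x\in\partial B_{0.5}$ and for $(s,s')=(\sigma_1,0.01)$ and $(4\sigma,\sigma_1/10)$, if some path of length at most $2M$ crosses $\A_{s,s'}(x)$, then $D(\around\A_{s,s'}(x))<\zeta$. By Lemma~\ref{lem:reg}(c), we can choose $\sigma_1$ and then $\sigma$ so small that $\p[E^1]\ge1-(1-\mathfrak p)/3$.

Fix a finite $\sigma/2$-net of $\partial B_{0.5}$. Let $\mathbf x=(x_-,x_+)$ be a pair of net points at distance at least $\sigma_1/2$. We call $\mathsf N_\pm=B_{3\sigma}(x_\pm)$ the \emph{mouths}. Extend $K_\pm$ through $\A_{0.1,0.5}$ to disjoint polygonal arcs $A_\pm$, where $A_\pm$ ends at $x_\pm$ and avoids $\ol{\mathsf N}_\mp$. Put $S=\ol B_{0.1}\cup A_-\cup A_+$. Define the \emph{tubes} and the \emph{wall} by
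\[
\Lambda_\pm=B_\tau(A_\pm)\cup B_{2\sigma}(x_\pm),\qquad
\mathcal W=\bigl(\ol B_{0.3}\cup\ol B_{3\tau}(S)\bigr)\setminus\bigl(B_{2\tau}(S)\cup\mathsf N_-\cup\mathsf N_+\bigr).
\]
We take $\tau\in(0,\sigma)$ so small that the following hold for every $\mathbf x$. The wall lies in $B_{0.5}$. The set $\ol B_{3\tau}(A_\pm)$ misses $\ol V\cup\ol{\mathsf N}_\mp\cup\ol B_{3\tau}(A_\mp)$, and its intersection with $\ol B_{0.1+3\tau}$ lies in $B_{\tau_0}(K_\pm)$.

Let $\varphi_1\ge0$ be smooth, equal to $1$ on $\mathcal W$, and supported in $B_{0.5}\setminus(\ol\Lambda_-\cup\ol\Lambda_+\cup\ol B_{0.1})$. Let $\varphi_2\ge0$ be smooth, equal to $1$ on the tubes, and supported in $B_{2\tau}(A_-\cup A_+)\cup\mathsf N_-\cup\mathsf N_+$. Put $f_{\mathbf x}=L(\varphi_1-\varphi_2)$. This function vanishes on $V$ and outside $B_{0.6}$. It is nonpositive on $B_{0.1}$ and outside $B_{0.5}$.

Let $\mathsf F$ be the event that $G\cap\mathsf W$ occurs and that, for every $\mathbf x$:
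\begin{enumerate}[(F1)]
\item any two continua of diameter at least $\tau/4$ in $\ol B_{\tau/2}(A_\pm)\cup\ol B_\sigma(x_\pm)$ are joined in $\Lambda_\pm$ by a path of $D_{h+f_{\mathbf x}}$-length at most $\zeta$;
\item every path in $\mathcal W$ of diameter at least $\tau$ has $D_{h+f_{\mathbf x}}$-length at least $M$;
\item $|(h,f_{\mathbf x})_\nabla|\le L'$, where $(\cdot,\cdot)_\nabla$ is the Dirichlet inner product.
\end{enumerate}
By Lemma~\ref{lem:reg}(a),(b), conditions (F1)--(F3) have probability as close to one as we like when $L$, and then $L'$, are large.

The conditional law of $h|_{B_{0.15}}$ given $h|_{\C\setminus B_{0.2}}$ has a positive density with respect to its unconditional law. For small $c$, it holds with probability close to one that this density is less than $c$ only on a set of unconditional probability at most $q/2$. The conditional probability of $G\cap\mathsf W$ is then at least $cq/2$. Together with Markov's inequality for (F1)--(F3), this gives $c_1,L,L'$, independent of $G$, such that
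\[
E^2=\bigl\{\p[\mathsf F\mid h|_{\C\setminus B_{0.2}}]\ge c_1\bigr\}
\]
has probability at least $1-(1-\mathfrak p)/3$. By the Markov property, $E^2$ is determined by $h|_\A$. Set $E=E^\xi\cap E^1\cap E^2$.

\emph{Step 3. Choosing balls.} Suppose that $\mathrm{Bad}\cap\{X\le n\}$ occurs, with path $P$. Choose $c10^{10n}$ points of $P$ at distance at least $10^{-10n}$ from each other and from $O\cup O'$. To each assign the nearest point $z_i\in\mathcal Z_n$ and a good radius. At least $cn^{-2}10^{10n}$ of them have the same radius $r$ and satisfy $w_i:=w_r(z_i)\in[w,2w]$ for the same power $w$ of $2$. The balls $\ol B_r(z_i)$ are disjoint.

Let $t_i,t_i'$ be the first and last times at which $P$ is in $\ol B_{0.5r}(z_i)$, and put $g_i=t_i'-t_i$. By $E^\xi$ and \eqref{eq:near},
\[
w_i/M\le g_i\le Mw_i+e_n .
\]
Each interval $[t_i,t_i']$ contains a crossing of its own annulus, so it meets at most $9M^2$ of the others. For large $n$ we can therefore keep $10^{9n}$ balls whose intervals are disjoint.

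We have $|P(t_i)-P(t_i')|\ge\sigma_1r$. Otherwise the loop provided by $E^1$ would give $g_i\le\zeta w_i+e_n<w_i/M$. So the net points nearest to the rescaled entry and exit points form an allowed pair $\mathbf x_i$. By $E^1$, each of the two mouths is surrounded by a loop of length less than $\zeta w_i$ which separates it from the other mouth.

Let $Z=\{z_1,\dots,z_k\}$ be a set of centers of disjoint closed balls of radius $r$. Write $\mathrm{Bad}(r,w,Z,(\mathbf x_i))$ for the event that some path $P$ as in the definition of $\mathrm{Bad}$ has all the above properties at these balls. We have shown that on $\mathrm{Bad}\cap\{X\le n\}$ at least $\binom{10^{9n}}k$ of these events occur.

\emph{Step 4. Modifying the field.} Fix $r,w,Z,(\mathbf x_i)$. Let $\wt h$ be obtained from $h$ by resampling it in the discs $B_{0.2r}(z_i)$, given the field outside them. Set
\[
h'=\wt h+\sum_{i=1}^kf_{\mathbf x_i}((\cdot-z_i)/r).
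\]
Suppose that $\mathrm{Bad}(r,w,Z,(\mathbf x_i))$ occurs for $h$, and that every $\mathsf F_{z_i,r}$ occurs for $\wt h$. Write $\len'$ for $D_{h'}$-length, and put $T^*=D_h(O,O')-\sum_i(g_i-\lambda w_i)$.

In each ball, we leave $P$ shortly before $t_i$, travel along one tube, take the short path provided by $\mathsf W$, travel along the other tube, and rejoin $P$ shortly after $t_i'$. By (F1), the resulting path $P'$ satisfies
\begin{equation}\label{eq:up}
\len'(P')\le T^*+3\zeta\sum_iw_i+e_n\le T^*+7k\zeta w .
\end{equation}
We claim that every path $\Gamma$ from $O$ to $O'$ satisfies
\begin{equation}\label{eq:low}
\len'(\Gamma)\ge T^*-4k\zeta w+100k\zeta w\sum_i\chi_i .
\end{equation}
Here $\chi_i=0$ if $\Gamma$ $\theta r$-follows $z_i+r\eta$, and $\chi_i=1$ otherwise.

To prove this, we restore the field $h$ in one ball at a time and modify the path. We show that at the $i$th ball the length increases by at most
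\begin{equation}\label{eq:incr}
g_i-(\lambda+100k\zeta\chi_i)w_i+2\zeta w_i .
\end{equation}
This quantity is at least $2\zeta w_i$, because $g_i\ge w_i/M$. At the end we have a path of $D_h$-length at least $D_h(O,O')$, and \eqref{eq:low} follows. We use coordinates in which the ball is $B_1$ and $w_i=1$.

Suppose first that the path has a subpath of diameter at least $\tau$ in the wall. Replace its part between the first and last visits to the good loop by an arc of that loop. By (F2), the length does not increase.

Otherwise, erase the part between the first and last visits to the first closed mouth that the path meets. Then do the same for the other mouth. At most three pieces remain, and they avoid the open mouths. Since they do not cross the wall, each piece either misses $B_{2\tau}(S)\cup\ol B_{0.2}$ or is contained in $B_{3\tau}(S)$. Along a piece of the first kind we have $\wt h=h$ and $f_{\mathbf x_i}\ge0$, so restoring $h$ does not lengthen it. A piece of the second kind must run from one mouth to the other. It contains a path in $B_{0.15}$ from $B_{\tau_0}(K_-)$ to $B_{\tau_0}(K_+)$ along which $f_{\mathbf x_i}\ge0$. By $\mathsf W$, its length is at least $\lambda+100k\zeta\chi_i$. We replace this piece, if it exists, by $P|_{[t_i,t_i']}$. We then connect the pieces by the loops around the two mouths, at cost $2\zeta$. This gives \eqref{eq:incr}.

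The inserted part of $P$ avoids $\ol B_{0.5r}(z_j)$ for $j\ne i$. So its length for the partly restored field is at most $g_i$. Moreover, the operation creates no new subpath in $B_{0.1r}(z_j)$. This proves the claim.

\emph{Step 5. Counting.} Let $\mathcal M(h)$ be the set of $z\in\mathcal Z_n\cap B_{0.95}$ such that every path from $O$ to $O'$ of length at most $D_h(O,O')+50k\zeta w$ visits $G$ at $(z,r)$.

In the situation of Step 4, $G_{z_i,r}$ occurs for $h'$, because $f_{\mathbf x_i}$ vanishes on $V$. So \eqref{eq:up} and \eqref{eq:low} give $Z\subset\mathcal M(h')$. They also give $\len'(P')\le D_{h'}(O,O')+11k\zeta w$. Hence $P'$ visits $G$ at $(z,r)$ for every $z\in\mathcal M(h')$. The path $P$ had no visits, so each such $z$ is within $2r$ of $Z$. Thus $h'$ belongs to the event
\[
\mathrm{Rec}(Z)=\{Z\subset\mathcal M,\ \#\mathcal M\le Ck10^{2n}\}.
\]
Given $h$, the $k$ events $\mathsf F_{z_i,r}$ for $\wt h$ are independent. By $E^2$ each has probability at least $c_1$. By (F3) and the Cameron--Martin theorem,
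\[
c_1^k\,\p[\mathrm{Bad}(r,w,Z,(\mathbf x_i))]\le C\,\p[\mathrm{Rec}(Z)].
\]
For any field, $\mathrm{Rec}(Z)$ holds for at most $C10^{2kn}$ sets $Z$. We sum over $Z$, over the boundedly many choices of $(\mathbf x_i)$, and over the $O(n^2)$ choices of $(r,w)$. By Step 3,
\[
\binom{10^{9n}}k\p[\mathrm{Bad},\ X\le n]\le Cn^210^{2kn}.
\]
This is \eqref{eq:bad}.
\end{proof}

\subsection{Geodesics for different parameters have common points}
Let $\Xi$ be a set of at most five parameters. For $\xi'\in\Xi$, a $V$-geodesic of $D^{\xi'}$ at distance less than $2\theta$ from $\eta$ is called \emph{admissible}. Let $\mathsf C=\mathsf C(\Xi)$ be the event that each $\xi'\in\Xi$ has an admissible path, and that there are two points at Euclidean distance at least $\theta/2$ which lie on all admissible paths, for all $\xi'\in\Xi$. On $\mathsf C$ we choose such points $\mathsf p,\mathsf q$ as functions of $h|_V$. For instance, take the lexicographically first pair which realizes the diameter of the intersection of all admissible paths.

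\begin{proposition}\label{prop:common}
There is a neighborhood $\mathcal U$ of $\xi$ such that $\p[\mathsf C(\Xi)\cap\mathsf W]\ge q_0/2$ for every $\Xi\subset\mathcal U$ with at most five elements.
\end{proposition}

\begin{proof}
Take $\mathcal I$ from Proposition~\ref{prop:pattern} with $U=\C$, $F=\ol V$, $q=q_0/2$, $\rho=\theta/10$ and $\iota=q_0/4$. Let $r_*$ be its smallest radius. By Proposition~\ref{prop:stable}, we can choose $\mathcal U$ so that the following holds outside an event of probability $q_0/4$. Every admissible path is within $\theta r_*$ of a $V$-geodesic of $D$. For each $\xi'\in\Xi$, the $D^{\xi'}$-geodesic from $a$ to $b$ is within $\theta$ of the $D$-geodesic.

For $j\in\{0,1,\dots,\infty\}$, let $H_j$ be the event that some closed ball of radius $2^{-j}$ meets all admissible paths. These events are determined by $h|_V$, and they decrease to $H_\infty$ by compactness. The event $H_0$ always occurs.

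Suppose that $\p[H_j\cap\mathsf W]\ge q_0/2$. With probability at least $q_0/2$, the event $\mathsf T\cap\mathsf W$, the conclusion of the first paragraph, and the conclusion of Proposition~\ref{prop:pattern} for $G=H_j$ all hold. Then admissible paths exist for each parameter.

Each of the two end pieces of $\mathfrak c$ of diameter $\rho$ visits $H_j$ at some $(z,r)\in\mathcal I$, and $z+rV\subset V$. An admissible path is within $\theta r_*$ of a $V$-geodesic of $D$. That geodesic is within $3\theta$ of $\eta$, so it contains $\mathfrak c$. Hence the admissible path has a subpath at distance less than $2\theta r$ from $z+r\eta$. After rescaling, this subpath is admissible for $h^{z,r}$. So it meets the ball of radius $r2^{-j}\le2^{-j-1}$ provided by $(H_j)_{z,r}$.

This shows that $\p[H_{j+1}\cap\mathsf W]\ge q_0/2$. Neither $\mathcal I$ nor $\mathcal U$ depends on $j$, so by induction $\p[H_\infty\cap\mathsf W]\ge q_0/2$. Now run the argument once more with $j=\infty$. It gives one common point near each end of $\mathfrak c$, and these two points are at distance at least $\theta/2$.
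\end{proof}

\section{Lipschitz continuity}\label{sec:lip}

In this section we prove Theorem~\ref{thm:lip}. Let $\Xi\subset\mathcal U$ be as above and let $\xi',\xi''\in\Xi$. Write $D'=D^{\xi'}$, $D''=D^{\xi''}$ and $\delta=|\xi''-\xi'|$. We will shrink $\mathcal U$ finitely many times, in a way which depends only on $\xi$.

\subsection{Covering a geodesic by cores}
Let $G\subset\mathsf C$ be determined by $h|_V$, with $\p[G\cap\mathsf W]\ge q_0/4$. Suppose that $G_{z,r}$ occurs and that a geodesic $P$ of $D'$ (or of an internal metric of $D'$ on a set containing $B_r(z)$) $2\theta r$-follows $z+r\eta$. Then $P$ passes through $z+r\mathsf p(h^{z,r})$ and $z+r\mathsf q(h^{z,r})$. We call the time interval $J$ between these two points a \emph{core} of radius $r_J=r$. The core is \emph{strict} if $P$ $\theta r$-follows $z+r\eta$. We write $|J|$ for its length and $D''(J)$ for the $D''$-distance between the two points.

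\begin{proposition}\label{prop:cover}
There are constants $c,C$ depending only on $\xi$, and a random $X$ with $\|X\|_\psi\le C$, such that a.s.\ the following holds. Let $n_0\ge X$ be an integer and let $P:[0,T]\to B_{e^{n_0}/2}$ be a $D'$-geodesic from $u$ to $v$. Put $\varrho(t)=\operatorname{dist}(P(t),\{u,v\})$. Then there are a family $\mathcal J$ of cores of radius at most $e^{-n_0}$, strict if $\xi'=\xi$, and a function $N\ge0$ with $\int_0^Te^{cN}dt\le CT$, such that:
\begin{enumerate}[(a)]
\item any two cores in $\mathcal J$ are separated by at least the length of the shorter one;
\item almost every $t$ belongs to some $J\in\mathcal J$, and $\log(1/r_J)\le C\bigl(N(t)+n_0+\log^+(1/\varrho(t))\bigr)$;
\item $D''(u,v)\le\sum_{J\in\mathcal J}D''(J)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1. Choice of the cores.} Take $\mathcal I$ from Proposition~\ref{prop:pattern} with $U=\A$, $F=\ol\A_{0.2,0.5}$, $\rho=0.01$, $q=q_0/4$ and $\iota=(1-\mathfrak p)/4$. Let $E$ be the event that $E^{\xi'}\cap E^{\xi''}$ occurs and that every $\A$-geodesic of $D'$ which crosses $\ol\A_{0.3,0.4}$, and is contained in it, has a core with $(z,r)\in\mathcal I$ and length at least $1/M$. If $\xi'=\xi$, we require a strict core.

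This event is determined by $h|_\A$. We apply Proposition~\ref{prop:pattern}, and Proposition~\ref{prop:stable} with precision $\theta$ times the smallest radius in $\mathcal I$. Lemma~\ref{lem:reg}(a) bounds the length of the core from below. So $\p[E]\ge\mathfrak p$ after we shrink $\mathcal U$ and increase $M$. Let $X$ be given by Lemma~\ref{lem:annuli}, increased by a constant if necessary.

Let $t\in(0,T)$ and $n\ge n_0+\log^+(1/\varrho(t))$. Let $z\in\mathcal Z_n$ be nearest to $P(t)$. For each good radius $r\in\mathcal R_n$, put $w_r=w_r^{\xi'}(z)$. By the good loop, all times at which $P$ is in $B_{0.7r}(z)$ are within $Mw_r$ of each other. Since $P$ crosses $\ol\A_{0.3r,0.4r}(z)$, we obtain a core $J_r$ with
\begin{equation}\label{eq:Jr}
w_r/M\le|J_r|\le Mw_r,\qquad J_r\subset[t-Mw_r,t+Mw_r].
\end{equation}
These cores are disjoint for different $r$. Therefore only a bounded number of the $w_r$ lie in any interval $[w,2w]$.

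Consider all the cores obtained in this way. There are finitely many for each $n$, and their lengths tend to $0$ as $n\to\infty$, because $P$ is continuous and injective. Go through them in order of decreasing length. Keep a core $J$ if it is at distance at least $|J|$ from all the cores kept before. Let $\mathcal J$ be the family of kept cores. It satisfies (a).

\emph{Step 2. The function $N$.} Divide each $[s,s+\ell]\in\mathcal J$ into the intervals $[s+2^{-i-1}\ell,s+2^{-i}\ell]$, $i\ge1$, and their mirror images. For each resulting interval $W$, let $W^*$ be its concentric dilation by $100M^2$. Set $N=\sum_W\mathbf 1_{W^*}$. Let $g\ge0$ have uncentered Hardy--Littlewood maximal function $g^*$. The intervals $W$ have disjoint interiors, so
\[
\int Ng\le C\sum_W|W|\inf_Wg^*\le C\int_0^Tg^* .
\]
The maximal inequality and duality give $\|N\|_{L^p}\le CpT^{1/p}$ for $p\ge2$. Hence $\int_0^Te^{cN}\le CT$.

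\emph{Step 3. Proof of (b).} Let $t,n$ be as in Step 1. Suppose that $t$ is not interior to a member of $\mathcal J$ of radius at least $10^{-12n}$. We claim that
\begin{equation}\label{eq:porous}
N(s)\ge cn\quad\text{whenever }|P(s)-P(t)|\le10^{-12n}.
\end{equation}
For each good $r$, the selection rule and \eqref{eq:Jr} give $J'\in\mathcal J$ with $|J'|\ge w_r/M$, at distance at most $2Mw_r$ from $t$.

If $t$ is interior to $J'$, then $r_{J'}<10^{-12n}$. So $P(J')\subset B_{0.1r}(z)$ and $|J'|\le Mw_r$. There is at most one such $J'$, so this case occurs for only a bounded number of radii.

Otherwise an endpoint of $J'$ is within $2Mw_r$ of $t$. Then $J'$ contains an interval $W$ with $w_r/(8M)<|W|\le w_r/(4M)$, at distance at most $3Mw_r$ from $t$. Since $|s-t|\le Mw_r$, we have $s\in W^*$. Each $W$ arises from a bounded number of radii, and there are at least $n/2$ good radii. This proves \eqref{eq:porous}. As $N$ is finite almost everywhere, (b) follows.

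\emph{Step 4. Proof of (c).} Fix $0<s_0<s_1<T$ and let $n$ be large. Let $R$ be the compact set of times in $[s_0,s_1]$ which are not interior to a member of $\mathcal J$ of radius at least $10^{-12n}$. For $t\in R$, take the point of $\mathcal Z_{2n}$ nearest to $P(t)$ and a good radius in $\mathcal R_{2n}$. Let $w(t)$ be the corresponding $D'$-weight.

During $I_t=(t-w(t)/M,t+w(t)/M)$, the path cannot cross the good annulus. So $I_t\subset\{N\ge cn\}$ by \eqref{eq:porous}. Cover $R$ by finitely many of the $I_t$, with no point in more than two of them. By Step 2, the corresponding weights have sum at most $CTe^{-cn}$. By \eqref{eq:kappa} and Lemma~\ref{lem:annuli}, each $D''$-weight is at most $e^{C\delta n}$ times the $D'$-weight. So the corresponding good loops for $D''$ have total $D''$-length at most $CTe^{-cn+C\delta n}$. We shrink $\mathcal U$ so that this tends to $0$ as $n\to\infty$.

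Every point of $P(R)$ is surrounded by one of these loops, and $u,v$ are not. On each member of $\mathcal J$ of radius at least $10^{-12n}$, replace $P$ by a $D''$-geodesic with the same endpoints. Then, for each loop in turn, replace the part of the curve between its first and last visits to the loop by an arc of the loop. No part of $P|_R$ survives. Hence
\[
D''\bigl(P([0,s_0]),P([s_1,T])\bigr)\le\sum_{J\in\mathcal J}D''(J)+o_n(1).
\]
Let $n\to\infty$, then let $s_0\to0$ and $s_1\to T$, and use lower semicontinuity.
\end{proof}

\subsection{Comparing two metrics}
Take $\Xi=\{\xi',\xi''\}$. Let $m$ be a median, conditionally on $\mathsf C\cap\mathsf W$, of the finite random variable
\begin{equation}\label{eq:ratio}
\log D''(\mathsf p,\mathsf q;V)-\log D'(\mathsf p,\mathsf q;V).
\end{equation}

\begin{lemma}\label{lem:compare}
There is a random $X\ge1$ with $\|X\|_\psi\le C$ such that a.s.\ the following holds. If $Y\ge1$, and $P:[0,T]\to\C$ is a $D'$-geodesic from $u$ to $v$ which satisfies \eqref{eq:holder}, then
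\[
\log D''(u,v)-\log D'(u,v)\le m+C\delta\bigl(X+Y+\log^+(1/T)\bigr).
\]
\end{lemma}

\begin{proof}
Let $G$ be the event that $\mathsf C$ occurs and \eqref{eq:ratio} is at most $m$. By Proposition~\ref{prop:common}, $\p[G\cap\mathsf W]\ge q_0/4$. Apply Proposition~\ref{prop:cover} with $n_0=\lceil X+Y+1\rceil$.

For a core $J$ at $(z,r)$, the length $|J|$ equals the internal $D'$-distance in $z+rV$ between its two points. The distance $D''(J)$ is at most the corresponding internal $D''$-distance. By \eqref{eq:scale}, \eqref{eq:kappa} and Lemma~\ref{lem:annuli},
\[
D''(J)\le e^m\frac{w_r^{\xi''}(z)}{w_r^{\xi'}(z)}|J|\le\exp\bigl(m+C\delta(n_0+\log(1/r_J))\bigr)|J| .
\]
Put $\Psi(t)=N(t)+\log\bigl(T/\min(t,T-t)\bigr)$. By \eqref{eq:holder}, $\varrho(t)^\beta\ge e^{-Y}\min(t,T-t)$. So parts (b) and (c) of Proposition~\ref{prop:cover} give
\[
D''(u,v)\le\exp\bigl(m+C\delta(n_0+\log^+(1/T))\bigr)\int_0^Te^{C\delta\Psi(t)}dt .
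\]
We have $T^{-1}\int_0^Te^{c\Psi}\le C$. Shrink $\mathcal U$ so that $C\delta\le c$. By Jensen's inequality, the integral in the last display is then at most $Te^{C\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
When $\xi'$ and $\xi''$ are exchanged, the points $\mathsf p,\mathsf q$ stay the same and $m$ becomes $-m$. Apply Lemma~\ref{lem:compare} in both directions to the shortest paths in Lemma~\ref{lem:holder}. For $\xi',\xi''\in\mathcal U$, this gives the three bounds of the theorem with $\log D''-\log D'-m$ in place of $\log D''-\log D'$. Take expectations in (i) with $(u,v)=(0,1)$. By \eqref{eq:norm},
\begin{equation}\label{eq:m}
|m|\le C\delta .
\end{equation}
So the theorem holds in a neighborhood of each $\xi>0$. The general case follows from the compactness of $I$ and the triangle inequality for $\|\cdot\|_\psi$.
\end{proof}

\section{Differentiability}\label{sec:diff}

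In this section we prove Theorem~\ref{thm:diff}. Let $\xi_1\ne\xi_2$ and $\xi_3\ne\xi_4$ be four sequences which converge to $\xi$. We suppress their index $l$. Write $D^i=D^{\xi_i}$ and
\[
\Delta_{ij}=\frac{\log D^i-\log D^j}{\xi_i-\xi_j},\qquad
\mathfrak b=\frac{\kappa(\xi_1)-\kappa(\xi_2)}{\xi_1-\xi_2}-\frac{\kappa(\xi_3)-\kappa(\xi_4)}{\xi_3-\xi_4}.
\]
By \eqref{eq:kappa}, $|\mathfrak b|\le6$. Our aim is to show that $(\Delta_{12}-\Delta_{34})(u,v)\to0$.

Take $\Xi=\{\xi,\xi_1,\dots,\xi_4\}$. Let $\mathfrak m$ be a median of $(\Delta_{12}-\Delta_{34})(\mathsf p,\mathsf q;V)$, conditionally on $\mathsf C\cap\mathsf W$. Let $G$ be the event that $\mathsf C$ occurs and this variable is at most $\mathfrak m$.

Fix $u\ne v$ and an integer $n_*\ge0$. Let $P:[0,T]\to\C$ be the $D$-geodesic from $u$ to $v$, and let $Y$ be as in Lemma~\ref{lem:holder}. Apply Proposition~\ref{prop:cover} to $P$, with $\xi'=\xi''=\xi$ and $n_0=n_*+\lceil X+Y+1\rceil$. Let $\mathcal J_n$ be the set of resulting cores of radius at least $e^{-n}$.

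\begin{lemma}\label{lem:sum}
For fixed $n$, with probability tending to one as $l\to\infty$, we have
\begin{equation}\label{eq:coreineq}
(\Delta_{12}-\Delta_{34})(J)\le\mathfrak m+\mathfrak b\log r_J\quad\text{for all }J\in\mathcal J_n .
\end{equation}
Moreover,
\[
\Delta_{12}(u,v)-\frac1T\sum_{J\in\mathcal J_n}|J|\,\Delta_{12}(J)\to0
\]
in probability, as $l\to\infty$ and then $n\to\infty$. The same holds for $\Delta_{34}$.
\end{lemma}

\begin{proof}
We write $O_\p(1)$ for variables which are tight in $l$ and $n$. By Proposition~\ref{prop:cover}(b) and \eqref{eq:holder}, the part of $[0,T]$ not covered by $\mathcal J_n$ has measure at most $O_\p(1)e^{-cn}$. We call its components \emph{gaps}. By Lemma~\ref{lem:reg}(a), each core in $\mathcal J_n$ has length at least $e^{-Cn}/O_\p(1)$. So there are at most $O_\p(1)e^{Cn}$ gaps. By Proposition~\ref{prop:cover}(a), the endpoints of all the cores in $\mathcal J_n$ are also separated by at least $e^{-Cn}/O_\p(1)$.

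Fix $n$. By Proposition~\ref{prop:stable}, the $D^i$-geodesic $P^i$ from $u$ to $v$ converges in probability to the simple curve $P$. The cores are strict. So with probability tending to one, each $P^i$ $2\theta r$-follows $z+r\eta$ for every core in $\mathcal J_n$. It therefore passes through the two points of each core, and it stays in $z+rV$ between them. By the separation above, it meets all these points in the same order as $P$.

In particular, $D^i(J)$ is an internal distance in $z+rV$. When we compute $(\Delta_{12}-\Delta_{34})(J)$ using \eqref{eq:scale}, the terms $h_r(z)$ cancel. This gives \eqref{eq:coreineq}.

Each core or gap $g$ now corresponds to a subpath of each of the five geodesics, and $D^i(u,v)=\sum_gD^i(g)$. Subpaths inherit \eqref{eq:holder}. So Lemma~\ref{lem:compare} and \eqref{eq:m} apply to $g$, in both directions, for each pair of the five metrics. For large $l$ they give
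\[
|\log D^{\xi'}(g)-\log D^{\xi''}(g)|\le C|\xi'-\xi''|\bigl(O_\p(1)+\log^+(1/|g|)\bigr),\qquad\xi',\xi''\in\Xi .
\]
It follows that, as $l\to\infty$ with $n$ fixed,
\[
\frac{D^1(J)-D^2(J)}{\xi_1-\xi_2}-|J|\,\Delta_{12}(J)\to0
\]
in probability, uniformly over $J\in\mathcal J_n$. The same holds for the whole interval $[0,T]$. It also follows that, for each fixed $\alpha\in(0,1)$ and large $l$,
\[
\sum_{\text{gaps }g}\frac{|D^1(g)-D^2(g)|}{|\xi_1-\xi_2|}\le O_\p(1)\sum_{\text{gaps }g}|g|^{1-\alpha}\le O_\p(1)\,e^{-c(1-\alpha)n+C\alpha n}.
\]
The last step is H\"older's inequality. For small $\alpha$ the right side tends to $0$ as $n\to\infty$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:final}
(\Delta_{12}-\Delta_{34})(u,v)\le\frac1T\sum_{J\in\mathcal J_n}|J|\,(\mathfrak m+\mathfrak b\log r_J)+o(1),
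\end{equation}
where the error tends to $0$ in probability as $l\to\infty$ and then $n\to\infty$. In the same limit $T^{-1}\sum|J|\to1$. Also $-n\le\log r_J\le-n_*$. Reversing the inequality in the definition of $G$ gives the reverse of \eqref{eq:final}, for another family of cores with the same properties.

The left side of \eqref{eq:final} is tight, by Theorem~\ref{thm:lip}. Fixing a large $n$, we see from the two inequalities that $\mathfrak m$ is bounded in $l$. Pass to a subsequence along which $\mathfrak m\to\mathfrak m_\infty$ and $\mathfrak b\to\mathfrak b_\infty$. If $\mathfrak b_\infty>0$, then \eqref{eq:final} with $n_*$ large contradicts tightness. If $\mathfrak b_\infty<0$, then the reverse inequality does. So $\mathfrak b_\infty=0$.

The two inequalities now show that $(\Delta_{12}-\Delta_{34})(u,v)\to\mathfrak m_\infty$ in probability. By Theorem~\ref{thm:lip}, the convergence holds in $L^p$. The number $\mathfrak m_\infty$ does not depend on $(u,v)$. Taking $(u,v)=(0,1)$ and using \eqref{eq:norm}, we get $\mathfrak m_\infty=0$.

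The four sequences were arbitrary. Hence $\Delta_{12}(u,v)$ has a limit in $L^p$ as $(\xi_1,\xi_2)\to(\xi,\xi)$ with $\xi_1\ne\xi_2$. This holds at every $\xi>0$, which is equivalent to continuous differentiability.

It remains to show that the derivative is not constant. The geodesic $P$ is a simple arc, so it does not contain the unit circle. Hence there is a bounded open set $U$, whose closure does not contain the unit circle, such that $\p[P\subset U]>0$. Choose a smooth compactly supported $f\ge-1$ which equals $-1$ on $U$ and has average zero on the unit circle. Whenever the $D^{\xi'}$-geodesic from $u$ to $v$ lies in $U$, we have
\[
\log D^{\xi'}_{h+f}(u,v)=\log D^{\xi'}_h(u,v)-\xi' .
\]
By Proposition~\ref{prop:stable}, on $\{P\subset U\}$ the derivatives at $\xi$ for $h+f$ and for $h$ therefore differ by $1$. The two fields have equivalent laws, so the derivative is not a.s.\ constant.
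\end{proof}

\section{Fluctuations: $\xi\to0$ case}\label{sec:zero}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\mu^\xi$ be the length measure on the $D^\xi$-geodesic from $u$ to $v$, normalized to have mass one. By Theorem~\ref{thm:K}(a), $\mu^\xi\to\mu^0$ weakly in probability as $\xi\to0$. By Lemma~\ref{lem:holder}, $\mu^\xi$ is supported in $B_{e^Y}$ and satisfies $\mu^\xi(B_s(x))\le Ce^{2Y}s^\beta$ for all $x$ and $s$. Here $\|Y\|_\psi$ is bounded uniformly in $\xi\in(0,1]$.

Let $\mathcal G(x,y)=\log\bigl(\max(|x|,1)\max(|y|,1)/|x-y|\bigr)$ be the covariance of $h$. The bounds above give uniform integrability of its logarithmic singularities. Therefore
\begin{equation}\label{eq:energy}
\E\iint\mathcal G\,d(\mu^\xi-\mu^0)\,d(\mu^\xi-\mu^0)\to0 .
\end{equation}

Put $\Theta=\xi^{-1}\log D^\xi(u,v)-(h,\mu^0)$. Expand $h$ in an orthonormal basis $(f_j)$ of its Cameron--Martin space which consists of bounded smooth functions. The function $t\mapsto\log D^\xi_{h+tf_j}(u,v)$ is Lipschitz. It is at most $\log D^\xi_h(u,v)+\log\int e^{\xi tf_j}d\mu^\xi$, with equality at $t=0$. So the derivative of $\Theta$ in the $j$th coordinate is a.s.\ $\int f_j\,d(\mu^\xi-\mu^0)$. By the Gaussian Poincar\'e inequality, $\operatorname{Var}\Theta$ is at most the left side of \eqref{eq:energy}.

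Finally, $\E\Theta=Q(\xi)\log|u-v|$ by \eqref{eq:norm}, \eqref{eq:scale} and rotational invariance. This completes the proof.
\end{proof}

\end{document}
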